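\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\mf}{\mathfrak} \nc{\mc}{\mathcal} \nc{\ov}{\overline} \nc{\wt}{\widetilde}
\nc{\Z}{\mathbb Z} \nc{\C}{\mathbb C} \nc{\N}{\mathbb N}
\nc{\I}{{\mathbb I}} \nc{\J}{{\mathbb J}} \nc{\K}{{\mathbb K}}
\nc{\D}{{\mathbb D}} \nc{\A}{{\mathbb A}} \nc{\B}{{\mathbb B}}
\nc{\la}{\lambda} \nc{\ep}{\epsilon} \nc{\ga}{\gamma} \nc{\La}{\Lambda}
\nc{\hf}{\frac12}
\nc{\G}{\mf g} \nc{\DG}{\wt{\mf g}} \nc{\h}{\mf h} \nc{\Dh}{\wt{\mf h}}
\nc{\cl}{\mf l} \nc{\Dl}{\wt{\mf l}} \nc{\fa}{\mf a} \nc{\Da}{\wt{\mf a}}
\nc{\fc}{\mf c} \nc{\gl}{\mf{gl}}
\nc{\On}{\mc O} \nc{\Ot}{\wt{\mc O}} \nc{\Pol}{\mc P}
\DeclareMathOperator{\Ind}{Ind}
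\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[An elementary proof of super duality]
{An elementary proof of super duality for general linear Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the super duality theorem of Cheng,
Lam and Wang for general linear Lie superalgebras of infinite rank. The
quasi-inverse of each super duality functor is constructed as a quotient of a
parabolic induction functor, and the verification rests on one commutator
identity. The equivalence is obtained for all modules with polynomial weights,
without finiteness conditions. No odd reflections, homology computations or
comparisons of extension groups are needed.
\end{abstract}

\maketitle

\section{Introduction}

Super duality is an equivalence between parabolic BGG categories of a Lie
algebra and a Lie superalgebra of infinite rank. Through it, classical
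Kazhdan-Lusztig theory computes irreducible characters of Lie superalgebras.
It was conjectured in type $A$ in \cite{CWZ, CW1}, proved by Cheng and Lam
\cite{CL}, and extended to other types in \cite{CLW1, CKW}. The version
considered here is due to Cheng, Lam and Wang \cite[Theorem 4.11]{CLW2}. It
concerns a Lie superalgebra $\DG$ whose Dynkin diagram is infinite at both
ends, and it asserts that four truncation functors $T$, $\ov T$, $T^\diamond$
and $\ov T^\diamond$, from a BGG category of $\DG$ to those of four
subalgebras, are equivalences.

The proof in \cite{CL, CLW1}, to which \cite{CLW2} refers, has several stages
(see also \cite[Chapter 6]{CW2}). Highest weights are followed through
sequences of odd reflections, in order to match parabolic Verma modules and
simple modules. The $\mf u$-homology groups are matched next. Finally
homomorphisms and extensions are compared along filtrations, with additional
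work for modules of infinite length. For diagrams with one infinite end,
Leonard \cite{Le} found another proof, based on a uniqueness theorem for tensor
product categorifications; it also yields Koszul graded lifts, which we do not
consider. The case conjectured in \cite{CWZ} was treated by Brundan and
Stroppel \cite{BS} by means of diagram algebras.

The purpose of this paper is to prove the theorem of \cite{CLW2} by writing
down the quasi-inverse. Each of the four subalgebras is obtained by deleting
some indices from the index set of $\DG$. If all deleted indices are moved to
the two far ends, the subalgebra becomes a direct summand of a Levi subalgebra,
and the truncation functor takes the degree zero part of a non-negatively
graded module. The natural candidate for its inverse is parabolic induction,
followed by division by the largest submodule of positive degree. This
candidate works because a vector occupies only finitely many indices. If $j$ is
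an index not occupied by $x$, then
\[
E_{rd}\,x=E_{rj}E_{jd}\,x ,
\]
so a deleted index $d$ can always be traded for a retained index $j$, whatever
their parities. This gives an equivalence for all modules with polynomial
weights (Theorem~\ref{thm:poly}), and super duality (Theorem~\ref{thm:SD}) is
its restriction to full subcategories. The only results we quote are the PBW
theorem, classical Schur-Weyl duality, and Pieri's rule. The compatibility with
tensor products, standard modules, simple modules and $\mf u$-homology is
deduced afterwards (Theorem~\ref{thm:compat}).

Several ingredients have a history. The algebra $\DG$ and the truncation
functors come from \cite{CL, CLW2}, where odd reflections are used to move
finitely many deleted indices outward at a time. Taking the smallest quotient
of an induced module is the standard way to produce a one-sided inverse of a
truncation, and the use of spare indices is familiar from polynomial
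representations of $GL_n$; for both see Green \cite[Chapter 6]{Gr}. Parabolic
induction gives equivalences of blocks for $\gl(m|n)$ in \cite{CMW}. Our
Lemma~\ref{lem:vacant} is a relative of the large annihilator condition for
tensor modules \cite{DPS}, a setting in which Serganova \cite{Se} obtained
equivalences between Lie algebras and Lie superalgebras. A different link
between polynomial representations and BGG categories of infinite rank is
indicated by Sam and Snowden \cite{SS}. The step that we have not found in the
literature is Proposition~\ref{prop:poly}, which shows that the quotient of the
induced module again has polynomial weights.

The paper is organized as follows. Section~\ref{sec:setup} contains the
definitions. The quasi-inverse is constructed in Section~\ref{sec:poly}, and
super duality is deduced in Section~\ref{sec:SD}.

We work over $\C$, and we write $\N=\{1,2,\ldots\}$ and $\Z_+=\N\cup\{0\}$.
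``Almost all'' means all but finitely many.

\section{Lie superalgebras and their module categories}\label{sec:setup}

In this section, we recall the setting of \cite{CLW2}, in a notation that
treats all the subalgebras at once.

\subsection{The Lie superalgebra $\DG$}

Let $k\in\Z_+$, and put $\wt\I^-=-\hf\Z_+$, $\K=\{\ov1<\cdots<\ov k\}$ and
$\wt\I^+=\hf\N$. The disjoint union $\wt\I$ of these sets is totally ordered so
that $\wt\I^-<\K<\wt\I^+$. We call $\wt\I^-$ and $\wt\I^+$ the {\em tails}. An
index $r\in\hf+\Z$ is odd, $|r|=1$, and all other indices are even, $|r|=0$.

The Lie superalgebra $\DG$ has a basis consisting of an even central element
$K$ and elements $E_{rs}$ $(r,s\in\wt\I)$ of parity $|r|+|s|$, with
\begin{equation}\label{bracket}
\begin{split}
[E_{rs},E_{tu}]={}&\delta_{st}E_{ru}
 -(-1)^{(|r|+|s|)(|t|+|u|)}\delta_{ru}E_{ts}\\
&+\delta_{st}\delta_{ru}(-1)^{|r|}(\chi_r-\chi_s)K .
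\end{split}
\end{equation}
Here $\chi$ is the characteristic function of $\wt\I^-$. (Our $E_{rs}$ is the
$\widehat E_{rs}$ of \cite{CLW2}.) The central term vanishes if $r$ and $s$ lie
in the same tail. For a subset $X$ of a tail, $\gl(X)$ denotes the subalgebra
spanned by the $E_{rs}$ with $r,s\in X$.

The Cartan subalgebra $\Dh$ has basis $K$, $E_{rr}$ $(r\in\wt\I)$, with
coordinate functions $\La_0$, $\ep_r$. For $\ga\in\Dh^*$ we write
$\ga_r=\ga(E_{rr})$.

\subsection{Admissible sets and subalgebras}

A subset $\J\subseteq\wt\I$ is {\em admissible} if it contains $\K$ and both
sets $\J^\pm=\J\cap\wt\I^\pm$ are infinite. Besides $\wt\I$ itself, the
admissible sets occurring in \cite[Theorem 4.11]{CLW2} are
\begin{equation}\label{four}
\begin{aligned}
\I&=\K\cup\Z, &\qquad \ov\I&=(-\Z_+)\cup\K\cup(\tfrac12+\Z_+),\\
\I^\diamond&=(-\tfrac12-\Z_+)\cup\K\cup\N, &
\ov\I^\diamond&=\K\cup(\tfrac12+\Z).
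\end{aligned}
\end{equation}
Let $\G_\J$ be the span of $K$ and the $E_{rs}$ with $r,s\in\J$, and let
$\h_\J=\G_\J\cap\Dh$. We identify $\h_\J^*$ with the set of $\ga\in\Dh^*$ such
that $\ga_r=0$ for $r\notin\J$. The positive roots of $\G_\J$ are the
$\ep_r-\ep_s$ with $r<s$ in $\J$. We write $\ga\le_\J\nu$ if $\nu-\ga$ is a
finite sum of positive roots of $\G_\J$, or equivalently of simple roots.

Fix $Y_0\subseteq\{1,\ldots,k-1\}$, and cut $\K$ into intervals so that $\ov i$
and $\ov{i+1}$ lie in the same interval exactly when $i\in Y_0$. These
intervals and the two tails will be called {\em segments}. The Levi subalgebra
$\cl_\J$ is spanned by $K$ and the $E_{rs}\in\G_\J$ with $r,s$ in the same
segment. The remaining $E_{rs}\in\G_\J$ with $r<s$ (respectively $r>s$) span
$\mf u_\J$ (respectively $\mf u^-_\J$). We have a direct sum of ideals
\begin{equation}\label{levi}
\cl_\J=\gl(\J^-)\oplus\cl^0\oplus\gl(\J^+),
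\end{equation}
where $\cl^0$ is a finite-dimensional reductive Lie algebra which contains $K$
and is independent of $\J$. When $\J=\wt\I$ we replace the subscript by a
tilde.

\subsection{Dominant weights}\label{sec:dominant}

List the elements of $\J^\pm$ as $j^\pm_1,j^\pm_2,\ldots$ by increasing
absolute value. We {\em peel} a Young diagram $\mu$ along $\J^\pm$ as follows.
At the $i$th step we remove from the remaining diagram its first row if
$j_i^\pm$ is even, and its first column if $j^\pm_i$ is odd. Let $p_i^\pm(\mu)$
be the number of boxes removed at this step.

Let $P^+$ be the set of tuples $\la=(a,\la^0_1,\ldots,\la^0_k;\la^-,\la^+)$,
where $\la^\pm$ are partitions, $a,\la_i^0\in\C$, and
$\la^0_i-\la^0_{i+1}\in\Z_+$ for $i\in Y_0$. The {\em dominant weights} of
$\G_\J$ are
\[
\la_\J=a\La_0-\sum_{i\ge1}p_i^-(\la^-)\ep_{j_i^-}
 +\sum_{i=1}^k\la_i^0\ep_{\ov i}+\sum_{i\ge1}p_i^+(\la^+)\ep_{j_i^+},
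\qquad\la\in P^+ .
\]
Peeling gives the row lengths along an even tail and the column lengths along
an odd tail. Along $\wt\I^+$ it gives the modified Frobenius coordinates of
$\mu$, and along $\wt\I^-$ those of the conjugate of $\mu$. So for $\wt\I$ and
the sets \eqref{four} we recover the weights $\wt\la$, $\la$, $\ov\la$,
$\la^\diamond$ and $\ov\la^\diamond$ of \cite[Section 2.4]{CLW2}.

Let $L(\cl_\J,\la_\J)$ be the simple $\cl_\J$-module of highest weight
$\la_\J$. Letting $\mf u_\J$ act by zero and inducing to $\G_\J$ gives the
parabolic Verma module $\Delta_\J(\la)$, with simple quotient $L_\J(\la)$.

\subsection{BGG categories and truncation functors}

The category $\On_\J$ consists of the $\h_\J$-semisimple $\G_\J$-modules $M$
with the following properties.
\begin{itemize}
\item[(O1)] The weight spaces of $M$ are finite-dimensional.
\item[(O2)] As an $\cl_\J$-module, $M$ is a direct sum of modules
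$L(\cl_\J,\la_\J)$ with $\la\in P^+$.
\item[(O3)] There is a finite set $\Omega\subset P^+$ such that each weight
$\ga$ of $M$ satisfies $\ga\le_\J\la_\J$ for some $\la\in\Omega$.
\end{itemize}
Morphisms are all linear maps commuting with the action. For $a\in\C$, let
$\On_{\J,a}$ be the full subcategory on which $K$ acts by $a$.

Since morphisms are not required to be even, the choice of a $\Z_2$-gradation
on a module does not affect its isomorphism class. We may therefore treat
modules simply as modules over the enveloping algebra. When a gradation is
needed, we give $M_\ga$ the parity of $\sum_{|r|=1}\ga_r$. This gradation is
compatible with the action, and it makes all morphisms even. It is the
gradation indicated by the superscript $\bar0$ in \cite{CLW2}.

For an $\Dh$-semisimple module $\wt M$, set
\[
T_\J\wt M=\bigoplus_{\ga\in\h_\J^*}\wt M_\ga .
\]
With morphisms restricted, $T_\J$ is an exact functor which commutes with
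direct sums. It takes $\DG$-modules to $\G_\J$-modules and $\Dl$-modules to
$\cl_\J$-modules. For the four sets \eqref{four} it is the functor $T$,
$\ov T$, $T^\diamond$ or $\ov T^\diamond$ of \cite{CLW2}.

\section{Modules with polynomial weights}\label{sec:poly}

In this section, we construct a quasi-inverse of $T_\J$ on categories defined
by a condition on weights alone. We fix an admissible set $\J$, and put
$\D=\wt\I\setminus\J$ and $\D^\pm=\D\cap\wt\I^\pm$. The pair $(\Da,\fa)$ stands
for either $(\DG,\G_\J)$ or $(\Dl,\cl_\J)$; the argument is the same for both.

\subsection{Vacant indices}

For an index $t$ in a tail, $r\in\wt\I$ and $\ga\in\Dh^*$, we put
\begin{align*}
\ga[t]&=\ga_t, & F_{rt}&=E_{rt}, &&\text{if }t\in\wt\I^+,\\
\ga[t]&=-\ga_t, & F_{rt}&=E_{tr}, &&\text{if }t\in\wt\I^-.
\end{align*}
For $r\ne t$ the operator $F_{rt}$ lowers $\ga[t]$ by one, and it raises
$\ga[r]$ by one if $r$ lies in the same tail as $t$.

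A weight $\ga$ is {\em polynomial} if all $\ga[t]$ lie in $\Z_+$ and almost all
of them are zero. Let $\Pol(\Da)$ (respectively $\Pol(\fa)$) be the category of
all $\Dh$-semisimple $\Da$-modules (respectively $\h_\J$-semisimple
$\fa$-modules) whose weights are polynomial. These categories are closed under
taking submodules and quotients.

Let $\fc_t$ be the span of those $F_{rt}$, $r\in\wt\I$, which lie in $\Da$.
Note that $E_{tt}\in\fc_t$. We say that $t$ is {\em vacant} for a vector $x$ of
an $\Da$-module if $\fc_tx=0$. Since a polynomial weight cannot have
$\ga[t]=-1$, we see that
\begin{equation}\label{empty}
\text{if $\wt M\in\Pol(\Da)$ and $\ga[t]=0$, then $t$ is vacant for every
$x\in\wt M_\ga$.}
\end{equation}

\begin{lem}\label{lem:trade}
Let $j\ne d$ lie in the same tail, and let $x$ be a vector in an $\Da$-module
for which $j$ is vacant. Then for every $F_{rd}\in\Da$ we have
\[
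F_{rj}F_{jd}\,x=\pm F_{rd}\,x,
\]
with a sign independent of $x$.
\end{lem}

\begin{proof}
The elements $F_{rj}$ and $F_{jd}$ lie in $\Da$. By \eqref{bracket},
$[F_{rj},F_{jd}]=\pm F_{rd}\pm\delta_{rd}E_{jj}$; there is no central term
because $j$ and $d$ lie in the same tail. Apply this to $x$, which is killed by
$F_{rj}$ and $E_{jj}$.
\end{proof}

If almost all $\ga_r$ vanish, we define the {\em degree} of $\ga$ by
\[
\deg\ga=\sum_{d\in\D}\ga[d].
\]
A module $\wt M\in\Pol(\Da)$ is thereby $\Z_+$-graded, and $T_\J\wt M$ is its
part of degree zero. We write $\ga\sim\ga'$ if $\ga'-\ga$ is a sum of roots
$\ep_s-\ep_t$, each having $s$ and $t$ in a common tail.

\begin{lem}\label{lem:move}
Let $\ga$ be a weight of $\wt M\in\Pol(\Da)$. There exist a weight
$\ga'\sim\ga$ of $T_\J\wt M$ and elements $u,u'\in U(\Da)$ such that
$u\wt M_\ga\subseteq\wt M_{\ga'}$ and $u'ux=x$ for all $x\in\wt M_\ga$.
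\end{lem}

\begin{proof}
We use induction on $\deg\ga$, taking $u=u'=1$ in degree zero. Suppose that
$\ga[d]>0$ for some $d\in\D$. As $\J$ is admissible, the tail of $d$ contains
an index $j\in\J$ with $\ga[j]=0$. By \eqref{empty} and Lemma~\ref{lem:trade}
with $r=d$, the product $F_{dj}F_{jd}$ acts on $\wt M_\ga$ by the nonzero
scalar $\pm\ga[d]$. Now $F_{jd}$ maps $\wt M_\ga$ into $\wt M_\nu$, where
$\nu\sim\ga$ and $\deg\nu=\deg\ga-1$, and the induction hypothesis applies to
$\nu$.
\end{proof}

\subsection{The functor $S$}

The degrees of the roots define a $\Z$-gradation of $\Da$. Explicitly, $E_{rs}$
has degree $\eta_r-\eta_s$, where $\eta$ takes the values $-1,0,1$ on $\D^-$,
$\J$, $\D^+$, respectively. Hence the part of degree zero is the direct sum of
its ideals $\gl(\D^-)$, $\fa$ and $\gl(\D^+)$. It follows that
\begin{equation}\label{parabolic}
\Da_{\le0}=\fa\oplus\fc,\qquad\text{where}\quad
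\fc:=\sum_{d\in\D}\fc_d=\Da_{<0}\oplus\gl(\D^-)\oplus\gl(\D^+),
\end{equation}
and that $\fc$ is an ideal of $\Da_{\le0}$.

Let $M\in\Pol(\fa)$. We let $\fc$ act on $M$ by zero and form
\[
\Ind M=U(\Da)\otimes_{U(\Da_{\le0})}M\cong U(\Da_{>0})\otimes M .
\]
This module is $\Dh$-semisimple and $\Z_+$-graded by the degrees of its
weights, and its part of degree zero is $M$. Every submodule is a sum of weight
spaces and is therefore graded. Let $R(M)$ be the sum of all submodules lying
in positive degrees, and define
\[
SM=(\Ind M)/R(M).
\]
For a morphism $f:M\to N$, the map $\Ind f$ preserves degrees and so sends
$R(M)$ into $R(N)$. Thus $S$ is a functor. The module $SM$ is generated by its
part of degree zero, which is $M$. Moreover,
\begin{equation}\label{nosing}
\text{a weight vector $x\in SM$ of positive degree with $\Da_{<0}x=0$ is zero.}
\end{equation}
Indeed, the submodule $U(\Da)x=U(\Da_{\ge0})x$ lies in positive degrees, and by
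construction $SM$ has no nonzero submodule of this kind.

\begin{lem}\label{lem:vacant}
Let $M\in\Pol(\fa)$ and $x\in SM$. Then almost all $j\in\J^-\cup\J^+$ are
vacant for $x$.
\end{lem}

\begin{proof}
If $E_{st}\in\Da$ and $j\notin\{s,t\}$, then $[E_{st},\fc_j]\subseteq\fc_j$ by
\eqref{bracket}. So if such a $j$ is vacant for $x$, it is vacant for
$E_{st}x$, and the vectors satisfying the lemma form a submodule. Since $M$
generates $SM$, it suffices to show that $j\in\J^-\cup\J^+$ is vacant for
$m\in M_\ga$ whenever $\ga[j]=0$.

Let $F_{rj}\in\Da$. If $r\in\J$, then $F_{rj}m=0$ because $\ga[j]=0$ and
$M\in\Pol(\fa)$. If $r\in\D$ lies in the tail opposite to $j$, then $F_{rj}$
has negative degree and kills $m$. It remains to consider $y=F_{dj}m$, where
$d\in\D$ lies in the same tail as $j$. The weight $\nu$ of $y$ has degree one,
with $\nu[d]=1$ and $\nu[j]=-1$.

Suppose that $y\neq0$. By \eqref{nosing}, $E_{st}y\ne0$ for some
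$E_{st}\in\Da_{<0}$. Then $E_{st}y$ lies in $M$, whose weights are polynomial
and vanish at $d$. So $E_{st}$ must lower $\nu[d]$ and raise $\nu[j]$, which
forces $E_{st}=F_{jd}$. But $d$ is vacant for $m$, since $\fc m=0$. Hence
Lemma~\ref{lem:trade}, with the roles of $j$ and $d$ exchanged, gives
\[
F_{jd}\,y=F_{jd}F_{dj}\,m=\pm E_{jj}\,m=0,
\]
a contradiction.
\end{proof}

\begin{prop}\label{prop:poly}
If $M\in\Pol(\fa)$, then $SM\in\Pol(\Da)$.
\end{prop}

\begin{proof}
Let $0\neq x\in(SM)_\ga$. We show by induction on $\deg\ga$ that $\ga$ is
polynomial. In degree zero this holds because $x\in M$. In positive degree,
\eqref{parabolic} and \eqref{nosing} provide $d\in\D$ and $F_{rd}\in\Da$ with
$F_{rd}x\ne0$. By Lemma~\ref{lem:vacant} and the admissibility of $\J$, some
$j\in\J$ in the tail of $d$ is vacant for $x$. Then $F_{jd}x\ne0$ by
Lemma~\ref{lem:trade}. The weight $\nu$ of $F_{jd}x$ has degree $\deg\ga-1$, so
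it is polynomial. Now $\ga$ differs from $\nu$ only at $d$ and $j$. We have
$\ga[d]=\nu[d]+1$, and $\ga[j]=0$ because $E_{jj}x=0$. So $\ga$ is polynomial.
\end{proof}

\subsection{An equivalence of categories}

\begin{thm}\label{thm:poly}
The functors $T_\J:\Pol(\Da)\to\Pol(\fa)$ and $S:\Pol(\fa)\to\Pol(\Da)$ are
mutually quasi-inverse equivalences.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:poly}, $S$ takes values in $\Pol(\Da)$. Hence
$T_\J SM$ is the part of degree zero of $SM$, which is $M$.

Let $\wt M\in\Pol(\Da)$ and $M=T_\J\wt M$. By \eqref{empty} we have $\fc M=0$,
so there is a homomorphism
\[
\phi:\Ind M\longrightarrow\wt M,\qquad z\otimes m\longmapsto zm,
\]
natural in $\wt M$. It is the identity in degree zero, whence
$\ker\phi\subseteq R(M)$. By Lemma~\ref{lem:move}, every module in $\Pol(\Da)$
is generated by its part of degree zero. Applied to $\wt M$, this shows that
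$\phi$ is surjective. Applied to the submodule $\phi(R(M))$, it shows that
$\phi(R(M))=0$. Therefore $\phi$ induces a natural isomorphism
$ST_\J\wt M\cong\wt M$.
\end{proof}

\section{Super duality}\label{sec:SD}

In this section, we check that the equivalence of Theorem~\ref{thm:poly}
respects the conditions (O1)--(O3), which proves super duality. We then derive
its compatibility with the usual constructions.

\subsection{Simple modules over the Levi subalgebras}

Let $Z^\mu$ be the Specht module of the symmetric group $\mf S_n$ attached to a
partition $\mu$ of $n$. For a superspace $V$ put
$\Sigma_\mu(V)=\Hom_{\mf S_n}(Z^\mu,V^{\otimes n})$, where $\mf S_n$ permutes
the factors with the usual sign rule. We use two classical facts.
\begin{itemize}
\item {\em Schur-Weyl duality} \cite[Theorem 6.3]{FH}. If $V$ is purely even
and $n\le\dim V<\infty$, then $\Sigma_\mu(V)$ is a simple $\gl(V)$-module.
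\item {\em Pieri's rule} \cite[Chapter I, (5.16), (5.17) and \S7]{Ma}. The
$\mf S_{n+c}$-module induced from the outer tensor product of $Z^\mu$ and the
trivial (respectively sign) module of $\mf S_c$ is the direct sum of the
$Z^\nu$, each taken once, such that $\nu/\mu$ is a horizontal (respectively
vertical) strip of $c$ boxes.
\end{itemize}

Let $V^+_\J$ be the natural $\gl(\J^+)$-module, and let $V_\J^-$ be the
restricted dual of the natural $\gl(\J^-)$-module. Thus $V_\J^\pm$ has a basis
of vectors of weight $\pm\ep_j$ and parity $|j|$, for $j\in\J^\pm$. For
$\la\in P^+$, let $L^0(\la)$ be the finite-dimensional simple $\cl^0$-module of
highest weight $a\La_0+\sum_i\la^0_i\ep_{\ov i}$. Using \eqref{levi}, we define
\[
W_\J(\la)=\Sigma_{\la^-}(V^-_\J)\otimes L^0(\la)\otimes\Sigma_{\la^+}(V^+_\J)
\in\Pol(\cl_\J).
\]
The next statement is known. The simplicity goes back to Sergeev \cite{Sv} and
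Berele and Regev \cite{BR}, and for the sets \eqref{four} the last assertion is
\cite[Lemma 4.2]{CLW2}. We include a proof, since Theorem~\ref{thm:poly}
reduces it to the two facts above.

\begin{prop}\label{prop:levi}
For $\J$ admissible and $\la\in P^+$, we have
$W_\J(\la)\cong L(\cl_\J,\la_\J)$. Moreover,
$T_\J L(\Dl,\wt\la)\cong L(\cl_\J,\la_\J)$.
\end{prop}

\begin{proof}
The part of degree zero of $(\wt V^\pm)^{\otimes n}$ is
$(V_\J^\pm)^{\otimes n}$, and $\mf S_n$ preserves weights. Hence
$T_\J\wt W(\la)=W_\J(\la)$, and it suffices to prove the first assertion.

The set $\I$ is purely even. By Schur-Weyl duality, $W_\I(\la)$ is an
increasing union of simple modules over finite-dimensional subalgebras of
$\cl_\I$, so it is simple. By Theorem~\ref{thm:poly} for $(\Dl,\cl_\I)$, the
module $\wt W(\la)$ is simple. By the same theorem for $(\Dl,\cl_\J)$, so is
$W_\J(\la)$.

It remains to find the highest weight. Fix one tail, and let $\mu$ be a
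partition of $n$. The weight space of $(V_\J^\pm)^{\otimes n}$ on which
$\ga[j^\pm_i]=c_i$ for all $i$ is induced from a one-dimensional module of
$\prod_i\mf S_{c_i}$, whose $i$th factor is trivial if $j_i^\pm$ is even and is
the sign module if $j^\pm_i$ is odd. By Pieri's rule, this weight occurs in
$\Sigma_\mu(V_\J^\pm)$ exactly when $\mu$ can be built from the empty diagram
by adding successive strips of sizes $c_1,c_2,\ldots$, horizontal for even
indices and vertical for odd ones.

Peeling provides one such sequence of strips. Suppose that another sequence
agrees with it before the $i$th step. Its $i$th strip is then a Young
subdiagram of the diagram left after $i-1$ peelings, so it lies in the first
row of that diagram if it is horizontal, and in the first column if it is
vertical. Thus it is contained in the $i$th peeled strip. It follows that
$(p^\pm_i(\mu))_{i\ge1}$ is the lexicographically largest sequence
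$(c_i)_{i\geq 1}$ that occurs. In either tail, a positive root vector of
$\gl(\J^\pm)$ increases $(c_i)$ lexicographically, so it kills the
corresponding weight space. Hence $W_\J(\la)$ has a highest weight vector of
weight $\la_\J$.
\end{proof}

In particular, $\On_\J$ is a full subcategory of $\Pol(\G_\J)$.

\subsection{The main theorem}

Let $\A$ be admissible, and let $t^\pm$ be the element of $\A^\pm$ of least
absolute value. Define a linear map $\pi_\A$ on the span of $\La_0$ and the
$\ep_r$ $(r\in\wt\I)$ by fixing $\La_0$ and the $\ep_{\ov i}$, and sending
$\ep_t$ to $\ep_{t^\pm}$ for every $t\in\wt\I^\pm$. Clearly
$\pi_\A\ga=\pi_\A\ga'$ if $\ga\sim\ga'$.

\begin{lem}\label{lem:collapse}
Let $\A,\B$ be admissible, and let $\ga,\nu$ be polynomial weights.
\begin{itemize}
\item[(i)] If $\ga\le_\B\nu$, then $\pi_\A\ga\le_\A\pi_\A\nu$.
\item[(ii)] If $\ga\in\h_\A^*$, then $\ga\le_\A\pi_\A\ga$.
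\item[(iii)] If $\nu_{\ov i}-\nu_{\ov{i+1}}\in\Z_+$ for all $i\in Y_0$, then
$\pi_\A\nu$ is a dominant weight of $\G_\A$.
\end{itemize}
\end{lem}

\begin{proof}
The map $\pi_\A$ sends a positive root to a positive root of $\G_\A$ or to
zero, which gives (i). Part (ii) follows from
\[
\pi_\A\ga-\ga=\sum_{t\in\A^-}\ga[t](\ep_t-\ep_{t^-})
 +\sum_{t\in\A^+}\ga[t](\ep_{t^+}-\ep_t).
\]
For (iii), take $\la^\pm$ to be a single row if $t^\pm$ is even and a single
column if $t^\pm$ is odd, with $\sum_{t\in\wt\I^\pm}\nu[t]$ boxes.
\end{proof}

\begin{thm}[Super Duality]\label{thm:SD}
For every admissible $\J$, the functor $T_\J$ is an equivalence
$\Ot\to\On_\J$, with quasi-inverse $S$. It restricts to an equivalence
$\Ot_a\to\On_{\J,a}$ for each $a\in\C$. In particular, $T$, $\ov T$,
$T^\diamond$ and $\ov T^\diamond$ are equivalences of categories.
\end{thm}

\begin{proof}
Let $\wt M\in\Pol(\DG)$ and $M=T_\J\wt M$. By Theorem~\ref{thm:poly}, it
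suffices to show that each defining condition holds for $\wt M$ if and only if
it holds for $M$.

Every weight space of $M$ is one of $\wt M$. By Lemma~\ref{lem:move}, every
weight space $\wt M_\ga$ embeds in some $M_{\ga'}$ with $\ga'\sim\ga$, and then
$\ga'(K)=\ga(K)$. This settles (O1) and the condition that $K$ act by $a$.

By Proposition~\ref{prop:levi}, $T_\J$ takes a direct sum of modules
$L(\Dl,\wt\la)$ to the corresponding direct sum of modules $L(\cl_\J,\la_\J)$.
By Theorem~\ref{thm:poly} for $(\Dl,\cl_\J)$, the module $\wt M$ is isomorphic
to the first sum over $\Dl$ if and only if $M$ is isomorphic to the second over
$\cl_\J$. This settles (O2).

For (O3), let $(N,\A)$ and $(N',\B)$ be the pairs $(\wt M,\wt\I)$ and $(M,\J)$,
in either order. Suppose that $N'$ satisfies (O3) with the finite set $\Omega$,
and let $\ga$ be a weight of $N$. As noted above, $N'$ has a weight
$\ga'\sim\ga$. Choose $\la\in\Omega$ with $\ga'\le_\B\la_\B$. By
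Lemma~\ref{lem:collapse},
\[
\ga\le_\A\pi_\A\ga=\pi_\A\ga'\le_\A\pi_\A\la_\B,
\]
and the finitely many weights $\pi_\A\la_\B$ $(\la\in\Omega)$ are dominant for
$\G_\A$. So $N$ satisfies (O3).
\end{proof}

\begin{rem}
Section~\ref{sec:poly} makes no use of the order inside the tails, and $\pi_\A$
kills all roots inside a tail. Theorem~\ref{thm:SD} and its proof therefore
remain valid if $\J^\pm$ is ordered outward from $\K$ according to an arbitrary
enumeration $j_1^\pm,j_2^\pm,\ldots$, with $\la_\J$ defined by peeling along
that enumeration. This includes the orderings displayed in
\cite[Section 7]{CLW2}.
\end{rem}

\subsection{Tensor products, standard modules and homology}

The following statements contain the equivalence of tensor categories and the
correspondences established in \cite[Section 4]{CLW2}. None of them was used
above.

\begin{thm}\label{thm:compat}
Let $\J$ be admissible.
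\begin{itemize}
\item[(i)] The category $\On_\J$ is closed under tensor products, and
$T_\J:\Ot\to\On_\J$ is an equivalence of symmetric tensor categories.
\item[(ii)] For $\la\in P^+$, the modules $\Delta_\J(\la)$ and $L_\J(\la)$ lie
in $\On_\J$. We have $T_\J\wt\Delta(\la)\cong\Delta_\J(\la)$ and
$T_\J\wt L(\la)\cong L_\J(\la)$.
\item[(iii)] For $\wt M\in\Ot$ and $n\in\Z_+$, there is an isomorphism of
$\cl_\J$-modules
$T_\J H_n(\wt{\mf u}^-;\wt M)\cong H_n(\mf u_\J^-;T_\J\wt M)$.
\end{itemize}
\end{thm}

\begin{proof}
We first check that the modules in question belong to $\On_\J$. By Frobenius
reciprocity, $\Sigma_\mu(V)\otimes\Sigma_\nu(V)$ is a direct sum of modules
$\Sigma_\kappa(V)$. Together with complete reducibility of finite-dimensional
weight modules over $\cl^0$, this shows that tensor products preserve (O2).
They preserve (O3), since
$\la_\J+\mu_\J\le_\J\pi_\J(\la_\J+\mu_\J)$ for $\la,\mu\in P^+$ and the last
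weight is dominant. Property (O1) then follows, because a weight can be written
as a sum of positive roots in only finitely many ways. For the same reason the
highest weight modules $\Delta_\J(\la)$ and $L_\J(\la)$ satisfy (O1), and they
obviously satisfy (O3). Over $\cl_\J$ they are quotients of
$\bigoplus_n(\mf u_\J^-)^{\otimes n}\otimes W_\J(\la)$. As $\mf u^-_\J$ is a
direct sum of modules $W_\J(\mu)$, one for each pair of distinct segments, they
satisfy (O2).

Polynomial weights have non-negative degree. Hence for weight modules $X$ and
$X'$ with polynomial weights we have an equality of subspaces
\[
T_\J(X\otimes X')=T_\J X\otimes T_\J X'.
\]
It is compatible with the associativity, commutativity and unit constraints, so
(i) follows from Theorem~\ref{thm:SD}.

The weights of $\wt{\mf u}^-$ are polynomial, and
$T_\J\wt{\mf u}^-=\mf u_\J^-$. By the PBW theorem, the part of degree zero of
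$\wt\Delta(\la)=U(\wt{\mf u}^-)\otimes\wt W(\la)$ is
$U(\mf u_\J^-)\otimes W_\J(\la)$. Since $\mf u_\J$ kills $W_\J(\la)$, this is
$\Delta_\J(\la)$. Its quotient $T_\J\wt L(\la)$ is simple by
Theorem~\ref{thm:poly}, which proves (ii).

Likewise, the part of degree zero of the complex
$\bigwedge^\bullet\wt{\mf u}^-\otimes\wt M$ is its subcomplex
$\bigwedge^\bullet\mf u_\J^-\otimes T_\J\wt M$. Since $T_\J$ is exact, (iii)
follows.
\end{proof}

\begin{rem}
By (ii), (iii) and Proposition~\ref{prop:levi}, the multiplicity of
$L(\cl_\J,\mu_\J)$ in $H_n(\mf u_\J^-;L_\J(\la))$ does not depend on $\J$. This
is the identification of Kazhdan-Lusztig polynomials in
\cite[Theorem 4.9]{CLW2}. Tilting modules are defined by indecomposability,
Verma flags and the vanishing of $\mathrm{Ext}^1$ from parabolic Verma modules.
So by Theorem~\ref{thm:SD} and (ii), $\wt M$ is a tilting module associated to
$\wt\la$ if and only if $T_\J\wt M$ is one associated to $\la_\J$.
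\end{rem}

\end{document}
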